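\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\stl}{\vspace{3mm}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Ann}{\mathrm{Ann}}

\newtheorem{defi}{\sc Definition}[section]
\newtheorem{theo}[defi]{\sc Theorem}
\newtheorem{prop}[defi]{\sc Proposition}
\newtheorem{lemm}[defi]{\sc Lemma}
\newtheorem{exem}[defi]{\sc Example}

\newenvironment{demo}[1][Proof]{\noindent{\it #1.}\ \rm}
 {\nopagebreak\ $\square$\par\stl}

\begin{document}

\begin{center}
{\LARGE On the annihilator of $1/h$ for a generic\\[2mm]
arrangement of hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}. Let $h$ define a generic arrangement of
hypersurfaces with an isolated singularity. By a theorem of T.~Torrelli,
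first order operators generate the annihilator of $1/h$ exactly when $h$ is
weighted homogeneous and its Bernstein polynomial has no integral root other
than $-1$. We give a short proof. Its main step shows that the maximal minors
of a single matrix define the relative conormal space of $h$. This also
determines the annihilator of $h^s$.

\section{Introduction}

Let $\cO=\C\{x_1,\ldots,x_n\}$ and
$\cD=\cO\langle\partial_1,\ldots,\partial_n\rangle$. We write $dg$ for the row
$(\partial_1g,\ldots,\partial_ng)$, and
$\sigma(P)\in\cO[\xi]=\cO[\xi_1,\ldots,\xi_n]$ for the principal symbol of
$P\in\cD$. Throughout, $h\in\cO$ is nonzero and vanishes at the origin. Its
Bernstein polynomial $b(s)$ is the monic generator of the ideal of those
$c(s)\in\C[s]$ for which $c(s)h^s\in\cD[s]h^{s+1}$. Setting $s=-1$ shows that
$b(-1)=0$. This note concerns three conditions on $h$:

\begin{description}
\item[\ \ A($1/h$)\,:] Operators of order one suffice to generate
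$\Ann_\cD\,1/h$.
\item[\ \ B($h$)\,:] The polynomial $b(s)$ has no integral root other than $-1$.
\item[\ \ H($h$)\,:] There is a holomorphic vector field $v$ with $v(h)=h$.
\end{description}

T.~Torrelli proved that {\bf A($1/h$)} implies {\bf B($h$)} \cite{T04}. He
characterized {\bf A($1/h$)} for isolated singularities \cite{T02} and for
Koszul-free germs \cite{T04}, and his survey \cite{Tsur} explains the relation
with the logarithmic comparison theorem. In \cite{T06} he treated the following
reducible germs.

\begin{defi}\label{defgen}
Let $h=h_1\cdots h_p$ be reduced, with $p\geq2$ and $h_i(0)=0$ for all $i$.
It defines a {\em generic arrangement} (of hypersurfaces with an isolated
singularity) if, for $1\leq k\leq\min(p,n)$, any $k$ of the factors define a
complete intersection which is nonsingular away from the origin.
\end{defi}

Smooth factors are allowed. The definition forces $n\geq2$, and it implies:
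\begin{description}
\item[\ \ (T)] At each point $x\neq0$ near the origin, the covectors $dh_i(x)$
with $h_i(x)=0$ are linearly independent.
\end{description}
A germ is called {\em weighted homogeneous} if, in suitable holomorphic
coordinates, it is a polynomial which is homogeneous for some positive rational
weights.

\begin{theo}[\cite{T06}, Theorem 1.3]\label{main}
A germ $h$ which defines a generic arrangement satisfies {\bf A($1/h$)} if and
only if it is weighted homogeneous and satisfies {\bf B($h$)}.
\end{theo}

The proof in \cite{T06} singles out a singular factor $h_1$ and works with the
section $h_1^s/h_2\cdots h_p$, because the annihilator of $h^s$ was not known.
The characteristic variety of this section is found by a theorem of V.~Ginzburg
\cite{Gin}. Its components are indexed by intersections of the hypersurfaces.
Their ideals are taken from \cite{T00}, and are then intersected by two
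inductions. One also has to compare $b(s)$ with the Bernstein polynomial of the
section, and to quote \cite{T02} for $n=2$.

All these steps can be dropped by working with $h^s$ itself. Recall from
\cite{T06} the following condition on the equations of the relative conormal
space:
\begin{description}
\item[\ \ W($h$)\,:] Every $F\in\cO[\xi]$ which is homogeneous in $\xi$ and
satisfies $F(dh)=0$ lies in the ideal generated by the linear forms with this
property.
\end{description}
We split the theorem into three independent statements. The first one is the
source of the simplification.

\begin{prop}\label{propW}
If $h$ defines a generic arrangement, then {\bf W($h$)} holds.
\end{prop}

This answers the question in \cite{T06}, Remark 3.3. The proof is a dimension
count for the maximal minors of one matrix. The closest argument we know is due
to T.~Kahle, H.~Schenck, B.~Sturmfels and M.~Wiesmann \cite{KSSW}. They apply
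the Eagon--Northcott theorem to the same matrix, bordered in another way, to
describe the likelihood correspondence of a projective normal crossing
arrangement. U.~Walther \cite{Wal} obtained {\bf W($h$)} for tame,
Saito-holonomic, strongly Euler-homogeneous germs, by proving that his Liouville
complex is a resolution. His hypotheses include {\bf H($h$)}, whereas we need
{\bf W($h$)} in order to prove {\bf H($h$)}.

\begin{prop}\label{propA}
For any germ $h$ which satisfies {\bf W($h$)}, the condition {\bf A($1/h$)}
holds if and only if both {\bf H($h$)} and {\bf B($h$)} hold.
\end{prop}

Here the methods are known ones, and we reproduce them in full. The induction
on the order is classical (see \cite{Yano}). The division by $s+1$, in both of
its uses, is Torrelli's (\cite{T02}, Lemme 3.3; \cite{T04}, Proposition 1.3).
The `if' part follows \cite{Kas}, Proposition 6.2, and \cite{Tsur}. What we add
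is that {\bf W($h$)} turns any relation $Ph^s=sh^s$ with $P\in\cD$ directly into
{\bf H($h$)}.

\begin{prop}\label{propH}
If $h$ defines a generic arrangement and satisfies {\bf H($h$)}, then it is
weighted homogeneous.
\end{prop}

At the corresponding point, \cite{T06} applies K.~Saito's theorem on isolated
singularities \cite{Sai} to $h_1$. We argue directly, which also covers the
arrangements whose factors are all smooth. The use of the Jordan decomposition,
of monomials $x_j^kx_l$ and of the Morse lemma goes back to \cite{Sai}. See
\cite{SW} for complete intersections and \cite{GS} for logarithmic vector
fields.

\stl

The three propositions are proved in this order in \S\S\ref{secW}--\ref{secH}.
Besides textbook facts, we use three classical theorems.
\begin{description}
\item[\ \ (EN)] (\cite{EN}) Let $R$ be a regular local ring, and let $I\neq R$
be generated by the maximal minors of a $k\times\ell$ matrix, $k\leq\ell$. If
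$\dim R/I\leq\dim R-(\ell-k+1)$, then equality holds and $R/I$ is
Cohen--Macaulay.
\item[\ \ (K)] (\cite{Kas}, \S\S5--6) The roots of $b(s)$ are negative, and
$h^s$ is annihilated by an element of $\cD[s]$ which is monic in $s$.
\item[\ \ (Ar)] (\cite{Art}) A formal solution without constant term of a
system of analytic equations can be approximated to any order by convergent
solutions.
\end{description}

\section{The condition W($h$) for a generic arrangement}\label{secW}

Consider the following matrix, with $p+2$ rows and $n+p$ columns:
$$M=\left(\begin{array}{c|ccc}
dh_1 & h_1 & & 0\\
\vdots & & \ddots & \\
dh_p & 0 & & h_p\\ \hline
0\ \cdots\ 0 & 1 & \cdots & 1\\
\xi_1\cdots\,\xi_n & 0 & \cdots & 0
\end{array}\right).$$
Its maximal minors are linear forms in $\xi$. Let $\cI\subset\cO[\xi]$ be the
ideal they generate.

\stl

\begin{demo}[Proof of Proposition \ref{propW}]
Let $F\in\cO[\xi]$ be homogeneous of degree $N$. It suffices to show that
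$F(dh)=0$ if and only if $F\in\cI$.

\stl

\noindent{\it Assertion 1. We have $F(dh)=0$ if and only if $F\in\cI[1/h]$.}

\stl

Over $\cO[1/h]$, subtract from row $p+1$ the $i$-th row divided by $h_i$, for
$1\leq i\leq p$. This row becomes $(-dh/h\mid0)$. As the diagonal block is
invertible, $\cI[1/h]$ is generated by the forms
$(\partial_jh)\xi_k-(\partial_kh)\xi_j$, which vanish at $\xi=dh$. Conversely,
modulo these forms,
$$(\partial_jh)^NF(\xi)\equiv\xi_j^NF(dh),\qquad 1\leq j\leq n.$$
Since $h$ vanishes on the germ of its critical locus, the $(\partial_jh)^N$
generate the unit ideal of $\cO[1/h]$. The assertion follows.

\stl

\noindent{\it Assertion 2. Let $R=\C\{x,\xi\}$. Then $h$ is not a zero divisor
in $R/\cI R$.}

\stl

Let $(x,\xi)$ be a zero of $\cI$ with $x\neq0$ and $h(x)=0$. The rows of
$M(x,\xi)$ satisfy a nontrivial relation, with coefficients
$c_1,\ldots,c_p,c',c''$:
$$\sum_ic_i\,dh_i(x)+c''\xi=0,\qquad c_ih_i(x)+c'=0\quad(1\leq i\leq p).$$
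Some $h_i(x)$ is zero, so $c'=0$. Hence $c_i=0$ unless $i$ belongs to
$J=\{i\mid h_i(x)=0\}$. By {\bf (T)} we have $c''\neq0$, so $\xi$ is conormal at
$x$ to the manifold $\{h_i=0,\ i\in J\}\setminus\{0\}$.

Thus the common zeros of $\cI$ and $h$ lie in the union of finitely many
conormal bundles and of the fibre $\{x=0\}$. All of these have dimension $n$.
Therefore
$$\dim R/(\cI,h)R\leq n,\qquad\mbox{and so}\qquad\dim R/\cI R\leq n+1.$$
Since $(n+p)-(p+2)+1=n-1$, {\bf (EN)} shows that $R/\cI R$ is Cohen--Macaulay of
dimension $n+1$. All its associated primes then have dimension $n+1$, so none of
them contains $h$. This proves the assertion.

\stl

If $F\in\cI$, then $F(dh)=0$ by Assertion 1. If $F(dh)=0$, the two assertions
give $F\in\cI R$. Keeping the terms of degree $N$ in $\xi$, we get $F\in\cI$.
\end{demo}

\section{The condition A($1/h$) for germs satisfying W($h$)}\label{secA}

In this part, $h$ need not define an arrangement. We compute in
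$\cO[1/h,s]h^s$. This module has no $\C[s]$-torsion, and in its identities one
may shift $s$ by an integer or give $s$ an integral value.

\subsection{Two reductions}

Let $I_0\subset\cD$ be the left ideal generated by the vector fields which
annihilate $h$. It annihilates both $h^s$ and $1/h$.

\begin{lemm}\label{order}
Assume {\bf W($h$)}. If $P\in\cD$ and $c\in\C$ satisfy $Ph^s=csh^s$, then $P$ is
congruent modulo $I_0$ to a vector field $v$ with $v(h)=ch$. In particular,
$\Ann_\cD\,h^s=I_0$.
\end{lemm}

\begin{demo}
Suppose that $P$ has order $N\geq2$. The coefficient of $s^N$ in $h^{-s}Ph^s$ is
$\sigma(P)(dh)/h^N$, so $\sigma(P)(dh)=0$. By {\bf W($h$)}, some element of
$I_0$ has the same principal symbol as $P$, and subtracting it lowers the order.
We may therefore assume that $P=v+a$, with $v$ a vector field and $a\in\cO$.
Then $sv(h)/h+a=cs$, that is, $a=0$ and $v(h)=ch$.
\end{demo}

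\begin{lemm}\label{division}
Assume {\bf A($1/h$)}. If $P\in\Ann_\cD\,1/h$, then $Ph^s\in(s+1)\cD h^s$.
\end{lemm}

\begin{demo}
It is enough to treat a generator $v+a$ of order one. It annihilates $1/h$, so
$v(h)=ah$ and $(v+a)h^s=(s+1)ah^s$.
\end{demo}

\subsection{The characterization}

\begin{demo}[Proof of Proposition \ref{propA}]
There are three implications to check.

\stl

\noindent{\it Assertion 1. {\bf A($1/h$)} implies {\bf H($h$)}.}

\stl

By {\bf (K)}, there is a monic $Q(s)\in\cD[s]$ with $Q(s)h^s=0$. Choose it of
least degree $N\geq1$, and write $Q(s)=(s+1)Q_1(s)+Q(-1)$. As $Q(-1)$
annihilates $1/h$, Lemma \ref{division} gives $Q(-1)h^s=(s+1)Ch^s$ with
$C\in\cD$. Hence $Q_1(s)+C$ annihilates $h^s$. If $N\geq2$, this operator is
monic of degree $N-1$, which is impossible. So $Q(s)=s-P$ with $P\in\cD$, and
Lemma \ref{order} with $c=1$ gives {\bf H($h$)}.

\stl

\noindent{\it Assertion 2. {\bf A($1/h$)} implies {\bf B($h$)}.}

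\stl

Suppose that {\bf B($h$)} fails. By {\bf (K)}, there is a least integer $k\geq2$
with $b(-k)=0$. Put $c(s)=b(s+1)\cdots b(s+k-2)$, an empty product if $k=2$.
Then $c(-k)\neq0$. Iterating the functional equation, we get
$$b(s)c(s)h^s=Q(s)h^{s+k-1}$$
with $Q(s)\in\cD[s]$. Setting $s=-k$ shows that $Q(-k)$ annihilates $1/h$. By
Lemma \ref{division}, with $s+k-1$ in place of $s$, the right-hand side belongs
to $(s+k)\cD[s]h^{s+k-1}\subset(s+k)\cD[s]h^{s+1}$. Hence $b(s)$ divides the
polynomial $b(s)c(s)/(s+k)$. This contradicts $c(-k)\neq0$.

\stl

\noindent{\it Assertion 3. {\bf H($h$)} and {\bf B($h$)} imply {\bf A($1/h$)}.}

\stl

Let $P\in\Ann_\cD\,1/h$ have order $N$. Then $Ph^s\in(s+1)\cO[s]h^{s-N}$. The
polynomial $c(s)=b(s-1)\cdots b(s-N)$ satisfies $c(s)h^{s-N}\in\cD[s]h^s$, so
$c(s)Ph^s\in(s+1)\cD[s]h^s$. By {\bf B($h$)} we have $c(-1)\neq0$, and therefore
$Ph^s\in(s+1)\cD[s]h^s$.

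Now let $v(h)=h$. Since $s^jh^s=v^jh^s$ for all $j$, there is $Q\in\cD$ with
$$Ph^s=(s+1)Qh^s=Q(v+1)h^s.$$
By Lemma \ref{order}, $P\in\cD(v+1)+I_0$. This ideal is generated by operators
of order one which annihilate $1/h$.
\end{demo}

\section{The condition H($h$) for a generic arrangement}\label{secH}

We work in $\widehat{\cO}=\C[[x_1,\ldots,x_n]]$, with maximal ideal $\m$. Given
weights $w\in\C^n$, a series $g$ is {\em $w$-homogeneous of degree $\delta$} if
$\sum w_jx_j\partial_jg=\delta g$, that is, if all its monomials have weighted
degree $\delta$.

An {\em arc} is a nonzero element $\gamma$ of $(t\,\C[[t]])^n$. We call a family
of series $g_i\in\m$ {\em transverse} if, for every arc $\gamma$, the rows
$dg_i(\gamma)$ with $g_i(\gamma)=0$ are linearly independent over $\C((t))$.
This notion is preserved by formal changes of coordinates, and by multiplying
the $g_i$ by units. The factors of a generic arrangement are transverse. Indeed,
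by {\bf (T)} and the Nullstellensatz, for any nonempty set of indices $J$, the
$h_i$ with $i\in J$ and the coefficients of $\bigwedge_{i\in J}dh_i$ generate an
ideal which contains a power of $\m$.

\subsection{The sign of the weights}

\begin{lemm}\label{sign}
Let $(x_1,\ldots,x_r,g_{r+1},\ldots,g_p)$, $r\geq0$, be a transverse family of
$w$-homogeneous series, where $w\in\Q^n$ is nonzero. Assume either that

(a) $p\geq r+2$ and $g_i\in(x_1,\ldots,x_r)+\m^2$ for all $i>r$, or that

(b) $p=r+1$ and $g_p\in(x_1,\ldots,x_r)+\m^3$.

\noindent Then the weights $w_j$ are all positive or all negative.
\end{lemm}

\begin{demo}
We first reduce to $r=0$. Let
$\rho(x)=(x_1^3,\ldots,x_r^3,x_{r+1},\ldots,x_n)$. The series $g_i\circ\rho$,
$i>r$, lie in $\m^2$ in case (a) and in $\m^3$ in case (b). They are homogeneous
once $w_1,\ldots,w_r$ are divided by $3$. They are also transverse. Indeed, if a
combination of the $d(g_i\circ\rho)(\gamma)$ vanishes, the same combination of
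the $dg_i(\rho\circ\gamma)$ lies in the span of those $dx_j$, $j\leq r$, for
which $\gamma_j=0$; now apply the hypothesis to the arc $\rho\circ\gamma$.

So let $r=0$, and suppose that the conclusion fails. Put $\alpha=\min w_j$ and
$\beta=\max w_j$. Replacing $w$ by $-w$ if necessary, we have
$\alpha\leq0<\beta$. Let $g$ be any of the $g_i$, and let $\delta$ be its
degree. The row $dg$ vanishes along no arc, since $g$ would vanish along that
arc too. Applied to the $x_j$-axis, this shows that $g$ contains a monomial
$x_j^kx_l$ with $k\geq1$, where $l=j$ is allowed. Taking first $w_j=\beta$ and
then $w_j=\alpha$, we obtain
$$\alpha+\beta\ \leq\ k\beta+w_l\ =\ \delta\ =\ k'\alpha+w_{l'}\ \leq\
\alpha+\beta$$
with $k,k'\geq1$. Hence $\delta=\alpha+\beta$ and $k=1$. In particular
$g\notin\m^3$, which settles case (b).

In case (a), let $V_\alpha$ and $V_\beta$ be the subspaces of $\C^n$ spanned by
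the axes of weight $\alpha$ and $\beta$ respectively. The series $\partial_lg$
lies in $\m$, and its degree $\alpha+\beta-w_l$ is between $\alpha$ and $\beta$.

A nonconstant monomial on $V_\alpha$ has degree at most $\alpha$. So
$\partial_lg$ vanishes on $V_\alpha$ unless $w_l=\beta$. The remaining
$\dim V_\beta$ derivatives have no common zero arc in $V_\alpha$. By Krull's
height theorem and curve selection, $\dim V_\alpha\leq\dim V_\beta$.

A monomial of order $k$ on $V_\beta$ has degree $k\beta$. So $\partial_lg$
vanishes on $V_\beta$ unless $w_l=\alpha$, and in that case it is linear on
$V_\beta$. Thus $g$ vanishes on $V_\beta$, and $dg$ restricts to a linear map
$V_\beta\to V_\alpha^*$.

Some nontrivial combination of the two maps $dg_1,dg_2:V_\beta\to V_\alpha^*$
has a nonzero kernel. This is clear if $\dim V_\alpha<\dim V_\beta$; otherwise
take a zero of the determinant of the pencil. A line in this kernel contradicts
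transversality.
\end{demo}

\subsection{The construction of positive weights}

\begin{demo}[Proof of Proposition \ref{propH}]
Number the factors so that $dh_1(0),\ldots,dh_r(0)$ is a basis of the span of
all the $dh_i(0)$. If $r=p$, then $h=x_1\cdots x_p$ in suitable coordinates. We
now assume $r<p$.

Let $v(h)=h$. As the $h_i$ are pairwise coprime, $v(h_i)\in h_i\cO$. Moreover
$v$ vanishes at the origin. Otherwise $v=\partial_n$ in suitable coordinates,
and each $h_i$ is a unit times a germ independent of $x_n$; then {\bf (T)} on
the $x_n$-axis gives $r=p$.

\stl

\noindent{\it Assertion 1. There are formal coordinates and weights $w\in\Q^n$
such that $h=g_1\cdots g_p$ has degree $1$, each $g_i$ is a $w$-homogeneous
generator of $h_i\widehat{\cO}$, and $g_i=x_i$ for $i\leq r$.}

\stl

The semisimple parts of $v$ on the finite-dimensional algebras
$\widehat{\cO}/\m^k$ are compatible derivations. They preserve every $v$-stable
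subspace and agree with $v$ on its eigenvectors. Their limit $S$ therefore
satisfies $S(h)=h$ and $S(h_i)=a_ih_i$, with $a_i\in\widehat{\cO}$ and
$\sum a_i=1$. Lifting an eigenbasis of $\m/\m^2$ to eigenvectors, we get
coordinates in which $S=\sum\lambda_jx_j\partial_j$.

Write $a_i=a_i^0+S(c_i)$, where $a_i^0$ has $\lambda$-degree $0$ and $c_i$ has
no term of $\lambda$-degree $0$. Then $\sum c_i=0$. So the series
$g_i=e^{-c_i}h_i$ have product $h$, and $S(g_i)=a_i^0g_i$. A nonzero homogeneous
component $g$ of $g_i$, of degree $\mu$, satisfies $\mu g=a_i^0g$. Hence
$a_i^0=\mu$, and $g_i$ is $\lambda$-homogeneous.

Now take $g_1,\ldots,g_r$ and $n-r$ suitable $x_j$ as new coordinates. They are
still eigenvectors of $S$. To obtain $w$, apply to their eigenvalues a
$\Q$-linear map $\C\to\Q$ which fixes $1$.

\stl

\noindent{\it Assertion 2. In suitable formal coordinates, $h$ is homogeneous
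for positive rational weights.}

\stl

By the choice of $r$, we have $g_i\in(x_1,\ldots,x_r)+\m^2$ for $i>r$. If
$p\geq r+2$, Lemma \ref{sign}(a) applies, and the $w_j$ are positive because $h$
has degree $1$.

Let $p=r+1$, so that $r\geq1$. Let $n-m$ be the rank at $0$ of the Hessian of
$g_p$ with respect to $x_{r+1},\ldots,x_n$. This matrix is symmetric, so after
renumbering these variables its principal block in $x_{m+1},\ldots,x_n$ is
invertible. The Morse lemma with parameters gives coordinates
$(x_1,\ldots,x_m,y_{m+1},\ldots,y_n)$ such that
$$g_p=f(x_1,\ldots,x_m)+y_{m+1}^2+\cdots+y_n^2.$$
By the choice of $m$, we have $f\in(x_1,\ldots,x_r)+\m^3$.

Let $\delta$ be the degree of $g_p$, and let $E$ be the derivation
$\sum w_jx_j\partial_j$ of the old coordinates. The series $E(f)$ involves only
$x_1,\ldots,x_m$. So reducing $E(g_p)=\delta g_p$ modulo the $y_j$ gives
$E(f)=\delta f$. Arcs with $y=0$ show that $(x_1,\ldots,x_r,f)$ is transverse in
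$m$ variables; in particular $f\neq0$. As $x_1\cdots x_rf$ has degree $1$, the
weights $w_1,\ldots,w_m$ are neither all zero nor all negative. By Lemma
\ref{sign}(b) they are positive, and hence so is $\delta$. It remains to give
each $y_j$ the weight $\delta/2$.

\stl

A series which is homogeneous for positive weights is a polynomial. Thus, in the
original coordinates, $h=G(\varphi(x))$, where $G$ is a weighted homogeneous
polynomial and $\varphi$ is a formal change of coordinates. By {\bf (Ar)}, this
equation has a convergent solution which agrees with $\varphi$ modulo $\m^2$.
This solution is a holomorphic change of coordinates.
\end{demo}

\begin{exem}{\em
When $p=r+1$, the weights supplied by $v$ may really have to be changed. The
generic arrangement $x_1(x_1^2+x_2x_3)$ has degree $1$ for
$w=(1/3,\,1,\,-1/3)$. Here $m=1$, and the proof replaces $w$ by
$(1/3,\,1/3,\,1/3)$.}
\end{exem}

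\begin{demo}[Proof of Theorem \ref{main}]
By Propositions \ref{propW} and \ref{propA}, {\bf A($1/h$)} holds if and only if
{\bf H($h$)} and {\bf B($h$)} hold. By Proposition \ref{propH} and Euler's
identity, {\bf H($h$)} holds if and only if $h$ is weighted homogeneous.
\end{demo}

\end{document}
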